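# The threshold of Bogdanov-Takens resonance in the delayed action oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A very weak periodic force can make a bistable system with delayed feedback oscillate between its wells. This effect, called Bogdanov-Takens resonance, is known from simulations. We prove that it occurs for almost every history once the forcing exceeds an explicit amplitude. Close to the Hopf delay, the response is large and sustained. There we determine the threshold exactly at nonresonant frequencies, and up to constant factors near the natural frequency. The parameters need not be close to the Bogdanov-Takens point.

## I. INTRODUCTION

A nonlinear system can amplify a weak signal in several ways. Noise does the work in stochastic resonance [1], and a second, faster signal does it in vibrational resonance [2]. Coccolo, Zhu, Sanjuán and Sanz-Serna [3] found another way in the delayed action oscillator of Suarez and Schopf [4]. In their simulations, a tiny forcing turns a damped oscillation in one well into a large oscillation across both. They attributed this to a nearby Bogdanov-Takens bifurcation, whose local unfolding is described in [5].

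Later numerical work treated related resonances in delayed Duffing oscillators [6], and mapped the bistable region of the model and found chaos under small forcing [7]. The local theory of forced Hopf bifurcation [8, 9] describes small solutions, and periodically forced normal forms are available for delay equations [10]. Local theory suggests how a threshold should scale. However, it neither excludes other attractors inside the well nor says where escaping solutions go. We know of no earlier proof of the resonance and no formula for its threshold.

In this work we provide both. Let $F$ and $\Omega$ be the forcing amplitude and frequency. Let $\omega_0$ be the Hopf frequency and $\delta$ the distance of the delay below its Hopf value.

1. Above an explicit amplitude, almost every solution moves between the wells forever. No parameter has to be small (Theorem 1).
2. For small $\delta$ and $F$, these solutions spend a fixed fraction of the time beyond each stable equilibrium (Theorem 2).
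3. For nonresonant $\Omega$ and small $\delta$, the threshold is *exactly* the amplitude at which the small periodic response loses stability. It is asymptotic to an explicit multiple of $\delta^{1/2}$ (Theorem 3).
4. Near $\omega_0$, the threshold has order $\delta^{1/2}(\delta+|\Omega-\omega_0|)$. It therefore drops to order $\delta^{3/2}$ at $\Omega=\omega_0$ (Theorem 4).

The mechanism is that forcing makes motion inside one well expand areas, whereas areas cannot keep growing along typical solutions. Several ingredients are borrowed. Positivity of the equation for areas is due to Mallet-Paret and Nussbaum [11]. Upper bounds on area growth for this model are studied in [12], while we need lower bounds. These adapt the averaging principle for principal eigenvalues [13] and the relative entropy method [14]. "Almost every" is meant in the sense of prevalence [15], which was applied to flows with invariant cones in [16].

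## II. THE SYSTEM

In terms of the parameter $\alpha\in(-1,0)$ of [3], put $a=-\alpha$ and $\varepsilon=1+\alpha$. With $x_\tau=x(t-\tau)$, the model is

$$\dot x=x-ax_\tau-\varepsilon x^3+h(t),\qquad h=F\sin\Omega t, \tag{1}$$

where $F\ge0$, $\Omega>0$, and the history is continuous on $[-\tau,0]$. The cubic term dominates for large $|x|$. Hence solutions are bounded, uniformly over bounded sets of histories, and $x,\dot x$ eventually obey bounds independent of the history. We call a solution *confined* if eventually $x\ge0$ or eventually $x\le0$, and *interwell* otherwise.

We write $\langle f\rangle$ for a limit of $T^{-1}\int_0^Tf\,dt$ along a sequence $T\to\infty$. Every sequence has a subsequence on which all the means we need exist, so our inequalities hold for upper and lower limits. Means are shift invariant and vanish on derivatives of bounded functions. We also write $\|x\|_t=\max_{[t-\tau,t]}|x|$.

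### A. Equilibria

The unforced equilibria are $0$ and $\pm1$. The deviation $\xi=x-1$ obeys

$$\dot\xi=p_0\xi-a\xi_\tau+g,\qquad g=h-\varepsilon\xi^2(3+\xi),\qquad p_0=1-3\varepsilon, \tag{2}$$

with characteristic function $\Delta(\lambda)=\lambda-p_0+ae^{-\lambda\tau}$.

If $a\tau\ge1$, define $\theta\in[0,\pi)$ by $\theta/\sin\theta=a\tau$ and set $p_H=a\cos\theta$. If $a\tau<1$, use $\sinh$ and $\cosh$ instead, with $\theta>0$. The number

$$q=\frac{p_H-p_0}{3\varepsilon} \tag{3}$$

measures the stability margin of $\pm1$. For $-1<\alpha<-1/2$, it decreases through zero at the Hopf delay

$$\tau_0=\theta_0/\omega_0,\qquad \theta_0=\arccos(p_0/a),\qquad \omega_0=a\sin\theta_0 .$$

Put $\delta=\tau_0-\tau$, so that $q=O(\delta)$. Let $D=1-\theta_0\cot\theta_0+i\theta_0$, which is $\Delta'(i\omega_0)$ at $\delta=0$. For small $\delta$, there are two simple roots $\lambda_0,\bar\lambda_0$ of $\Delta$ with

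$$\lambda_0=i\omega_0+O(\delta),\qquad \operatorname{Re}\lambda_0=-\omega_0^2\delta/|D|^2+O(\delta^2). \tag{4}$$

All other roots have real part below $-2\kappa$, for a fixed $\kappa>0$.

Let $b=1/\Delta'(\lambda_0)$. The spectral decomposition [17, Ch. 7] gives $\xi=z+\bar z+y$ for $t\ge t_0$, where

$$z(t)=b\Big[\xi(t)-a\int_{t-\tau}^te^{\lambda_0(t-\tau-s)}\xi(s)\,ds\Big],\qquad \dot z=\lambda_0z+bg, \tag{5}$$

$$y(t)=y_0(t)+\int_{t_0}^tY(t-s)g(s)\,ds,\qquad |Y(t)|\le Ce^{-\kappa t}. \tag{6}$$

Here $|y_0(t)|$ is at most $Ce^{-\kappa(t-t_0)}$ times the norm of the segment at $t_0$ with its two leading modes removed. Constants $c,C$ are positive and independent of $\delta$ and $F$. We write $\asymp$ for bounds in both directions by such constants.

### B. Growth of areas

Let $u,v$ solve $\dot u=p(t)u-au_\tau$ with $p$ continuous. On the strip $0\le t-s\le\tau$, the area $W(t,s)=u(t)v(s)-v(t)u(s)$ satisfies

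$$\partial_tW(t,s)=p(t)W(t,s)+aW(s,t-\tau),\qquad W(s,s)=0. \tag{7}$$

We call $W$ *positive* if $W>0$ for $0<t-s\le\tau$. The next lemma is a form of the positivity result of [11].

**Lemma 1.** *If $W>0$ for $-\tau\le s<t\le0$, then $W$ is positive. Suppose that the histories of two solutions of (1) differ by a nontrivial combination of the histories of such $u,v$. Then the solutions cannot agree at two times $s<t\le s+\tau$.*

*Proof.* With $s_+=\max(s,0)$ and $t\ge0$,

$$W(t,s)=e^{\int_{s_+}^tp}\,W(s_+,s)+a\int_{s_+}^te^{\int_r^tp}\,W(s,r-\tau)\,dr. \tag{8}$$

Suppose that $W>0$ whenever its first argument is at most $n\tau$. By (8), $W>0$ whenever its second argument is at most $n\tau$. Using (8) again, with $r-\tau\le n\tau$, gives $W>0$ for $t\le(n+1)\tau$. This proves positivity by induction.

The difference of two solutions $x,\tilde x$ solves the linear equation with $p=1-\varepsilon(x^2+x\tilde x+\tilde x^2)$. If it vanished at both $s$ and $t$, then $W(t,s)$ would be zero. ∎

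Along a solution of (1), take $p=1-3\varepsilon x^2$ and the histories $u(t)=t$, $v(t)=1$. Define

$$J(T)=\iint_{\mathcal D_T}W\,ds\,dt,\qquad \mathcal D_T=\{(t,s):s\le T\le t\le s+\tau\}.$$

We call the history of $x$ *typical* if $J(n)\le n^2$ for all large integers $n$.

**Lemma 2.** *For every history $\varphi$, the history $\varphi(t)+c_1t+c_2$ is typical for Lebesgue almost every $(c_1,c_2)$.*

*Proof.* Let $(c_1,c_2)$ range over a disc, on which $|x|\le M$. By Lemma 1, the map $(c_1,c_2)\mapsto(x(t),x(s))$ is injective, with Jacobian $W(t,s)>0$. The integral of $W(t,s)$ over the disc is therefore at most $4M^2$. So $\sum_nJ(n)/n^2$ is integrable over the disc, and hence finite almost everywhere. ∎

Typical histories thus form a prevalent, and in particular dense, Borel set. This is what we mean by *almost every* history.

**Lemma 3.** *Let $p_*$ be bounded and continuous. Let $W_*,Z$ be $C^1$ on the strip, where $W_*$ solves (7) with coefficient $p_*$ and*

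$$-\partial_tZ(t,s)=p_*(t)Z(t,s)+aZ(s+\tau,t). \tag{9}$$

*Assume that $W_*\asymp e^{\Lambda t}(t-s)$ and $Z\asymp e^{-\Lambda t}(s+\tau-t)$ for a real $\Lambda$. Put $\rho(t)=\int_{t-\tau}^tZW_*\,ds$. There is $N>0$ such that every positive solution $W$ of (7), with bounded $p$, satisfies*

$$\int_0^T\rho\,(p-p_*)\,dt+N\Lambda T\le N\log J(T)+O(1). \tag{10}$$

*In particular, for a typical history,*

$$\langle\rho\,(p-p_*)\rangle\le-N\Lambda. \tag{11}$$

*Proof.* Put $m=ZW_*$ and $K(t,s)=aZ(s+\tau,t)W_*(t,s)$. Both are bounded and nonnegative. The function $m$ vanishes at $t=s$ and $t=s+\tau$, and

$$\partial_tm(t,s)=K(s,t-\tau)-K(t,s).$$

For any continuous $f$,

$$\frac{d}{ds}\iint_{\mathcal D_s}f=\int_s^{s+\tau}\big[f(t,s)-f(s,t-\tau)\big]\,dt. \tag{12}$$

Taking $f=K$ shows that $N=\iint_{\mathcal D_T}K$ is a positive constant.

Let $G=\log(W/W_*)$. By (8), it extends continuously to $t=s$ for $s\ge0$. Equation (7) and $e^r-1\ge r$ give

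$$\begin{aligned}m\,\partial_tG&=m(p-p_*)+K(s,t-\tau)\big[e^{G(s,t-\tau)-G(t,s)}-1\big]\\&\ge m(p-p_*)+K(s,t-\tau)\big[G(s,t-\tau)-G(t,s)\big].\end{aligned}$$

Therefore

$$\partial_t(mG)\ge m(p-p_*)+(KG)(s,t-\tau)-(KG)(t,s).$$

Integrate over $t\in[s,s+\tau]$ and use (12). The function $H(s)=\iint_{\mathcal D_s}KG$ then satisfies $H'(s)\ge\int_s^{s+\tau}m(p-p_*)\,dt$ for $s\ge\tau$. Hence

$$H(T)\ge\int_0^T\rho\,(p-p_*)\,dt-O(1).$$

On the other hand, Jensen's inequality gives $\iint_{\mathcal D_T}K\log W\le N\log J(T)+O(1)$. Also $\iint_{\mathcal D_T}K\log W_*=N\Lambda T+O(1)$. This proves (10), and (11) follows by letting $T\to\infty$. ∎

## III. RESONANCE

We first apply Lemma 3 with the constant coefficient $p_*=p_H$. Let $S(r)$ be $\sin(\theta r/\tau)$, $r$ or $\sinh(\theta r/\tau)$, according as $a\tau>1$, $a\tau=1$ or $a\tau<1$. In each case

$$S'(r)=p_HS(r)+aS(\tau-r).$$

So $W_*=S(t-s)$ and $Z=S(s+\tau-t)$ meet the hypotheses, with $\Lambda=0$ and constant $\rho$. Then (11) reads $\langle1-3\varepsilon x^2\rangle\le p_H$, that is, $\langle x^2\rangle\ge1-q$.

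The mean of (1) gives $\langle x^3\rangle=\langle x\rangle$. Consequently every typical history satisfies

$$\langle(x-1)^2(x+1)\rangle=\langle(x+1)^2(1-x)\rangle=1-\langle x^2\rangle\le q. \tag{13}$$

A typical confined solution must therefore stay close to an equilibrium on average. Sufficient forcing makes this impossible.

**Theorem 1.** *Let $-1<\alpha<0$, and let $\tau>0$ be such that $q\ge0$. If*

$$F>F_*:=|\Delta(i\Omega)|\sqrt{2q}+4\varepsilon q, \tag{14}$$

*then every solution with a typical history is interwell.*

*Proof.* Suppose that eventually $x\ge0$. By (13), $\langle\xi^2\rangle\le\langle\xi^2(x+1)\rangle\le q$, and so $\langle\xi^2(x+2)\rangle\le2q$. Multiplying (2) by $e^{-i\Omega t}$ and averaging gives

$$\frac F{2i}=\Delta(i\Omega)\langle\xi e^{-i\Omega t}\rangle+\varepsilon\langle\xi^2(x+2)e^{-i\Omega t}\rangle .$$

Since $\xi$ is real, Bessel's inequality gives $|\langle\xi e^{-i\Omega t}\rangle|^2\le q/2$. Hence $F\le F_*$. The case $x\le0$ is symmetric. ∎

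The proof works for any bounded continuous forcing of mean zero, with $F$ the amplitude of its component at frequency $\Omega$.

The bound has a realistic size. The main example of [3] has $\alpha=-0.925$, $\Omega=0.5$, $\tau=1.14$ and $F=0.01$. There (14) gives $q\approx0.036$ and $F_*\approx0.012$, slightly above the simulated amplitude. At $\tau=1.141$, still below $\tau_0\approx1.1436$, it gives $q\approx0.026$ and $F_*\approx0.0086$. At this delay the theorem proves the resonance for $F=0.01$.

Theorem 1 alone would allow the jumps to become rare as the forcing tends to zero. The next result excludes this.

**Theorem 2.** *Let $-1<\alpha<-1/2$. There are $c,\delta_1,F_1>0$, depending only on $\alpha$, with the following property. If $0<\delta\le\delta_1$ and $F\le F_1$, every interwell solution with a typical history satisfies*

$$\liminf_{T\to\infty}\frac1T\big|\{t\le T:x(t)>1\}\big|\ge c,\qquad \liminf_{T\to\infty}\frac1T\big|\{t\le T:x(t)<-1\}\big|\ge c .$$

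*Proof. Step 1: the Hopf bifurcation is subcritical.* At $\delta=0$, the cubic coefficient of the Hopf normal form [18, Ch. X] of (2) is

$$\ell=\frac{1}{2D}\Big[-6\varepsilon+\frac{72\varepsilon^2}{\Delta(0)}+\frac{36\varepsilon^2}{\Delta(2i\omega_0)}\Big].$$

Here $\Delta(0)=2\varepsilon$ and $\Delta(2i\omega_0)=2\varepsilon(2i\sin\theta_0-2\cos\theta_0-1)$. Substitution gives

$$\operatorname{Re}\ell=\frac{6\varepsilon\,k(\theta_0)}{|D|^2(5+4\cos\theta_0)\sin\theta_0},$$

where $k(\theta)=(11+7\cos\theta)(\sin\theta-\theta\cos\theta)-3\theta\sin^2\theta$. We have $k(0)=0$ and

$$k'(\theta)=\sin\theta\,\big[\theta(11+8\cos\theta)-10\sin\theta\big].$$

The bracket is clearly positive on $(0,\pi/2]$. On $[\pi/2,\pi)$ it is at least $11\pi/2-\sqrt{16\pi^2+100}>0$. Hence $\operatorname{Re}\ell>0$.

*Step 2: a solution that leaves does not return.* Fix a small $R$ and let $\delta,F\le R^4$. We claim that if $\|\xi\|_{t_1}\le R^2$ and $\|\xi\|_{t_2}\le R^2$, then $\xi=O(R)$ on $[t_1,t_2]$. We use a degree argument of Ważewski type.

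Add $2\operatorname{Re}(\zeta e^{\lambda_0(t-t_1)})$ to the segment at $t_1$, with $|\zeta|\le R/2$. Since $0<\tau\operatorname{Im}\lambda_0<\pi$, Lemma 1 shows that the map $\zeta\mapsto(\xi(t_2),\xi(t_2-\tau))$ is injective.

For these solutions, $z(t_1)=\zeta+O(R^2)$. By (6), $y=O(R^2)$ as long as $|z|\le2R$. Insert $z(s)=e^{i\omega_0(s-t)}z(t)+O(R^2|t-s|)$ into (6). This shows that $y$ equals the quadratic part of the center manifold, up to $O(R^3+R^2e^{-\kappa(t-t_1)})$. The normal form variable $w=z+O(|z|^2)$ therefore obeys

$$\dot w=i\omega_0w+\ell\,w|w|^2+O\big(R^4+R^3e^{-\kappa(t-t_1)}\big).$$

So there is $T_0$, independent of $R$, with two properties. During $[t_1,t_1+T_0]$, $|w|$ changes by $O(R^3)$. Afterwards, $|w|$ has positive derivative whenever $R/4\le|w|\le R$.

Let $t(\zeta)$ be the smaller of $t_2$ and the first time at which $|w|=R$. This is continuous in $\zeta$, because exits are transversal. Define

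$$\Phi(\zeta)=\big(\xi(t(\zeta)),\xi(t(\zeta)-\tau)\big)=2\big(\operatorname{Re}w,\operatorname{Re}(we^{-i\theta_0})\big)+O(R^2),$$

with $w$ evaluated at $t(\zeta)$. The leading term is an invertible real-linear function of $w$.

For $|\zeta|=R/2$, we have $|w|\ge R/4$ up to time $t(\zeta)$, so $w$ keeps winding number one around zero. Thus $\Phi$ covers a disc of radius $cR$ about the origin. In particular, it attains the value $(\xi(t_2),\xi(t_2-\tau))$ of the original solution. At such a $\zeta$ we have $w=O(R^2)$, so no exit has occurred and $t(\zeta)=t_2$. Injectivity forces $\zeta=0$, which proves the claim.

*Step 3: time spent beyond the equilibria.* By Step 2 and its mirror image, an interwell solution eventually satisfies $\|x-1\|_t>R^2$ and $\|x+1\|_t>R^2$. Every late interval of length $\tau$ then contains a point where $|x^2-1|>R^2$. Since $\dot x$ is bounded, $\langle(x^2-1)^2\rangle\ge c$.

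It follows that $f=(x-1)^2(x+1)$ has $\langle|f|\rangle\ge c$, while $\langle f\rangle\le q=O(\delta)$ by (13). For small $\delta$, the negative part of $f$ therefore has mean at least $c$. This part is bounded and vanishes unless $x<-1$, which proves the second inequality. The first follows in the same way from $(x+1)^2(1-x)$. ∎

## IV. DYNAMICS OF THE RESONANCE

We now fix $-1<\alpha<-1/2$ and ask how the threshold depends on the frequency and the delay. Let $F_c$ be the infimum of the amplitudes $F'\ge0$ such that, for all $F>F'$, almost every solution is interwell. Theorem 1 says that $F_c\le F_*$.

### A. Nonresonant frequencies

**Theorem 3.** *Fix $\Omega$ such that $2\omega_0/\Omega$ is not an integer, and let $\delta>0$ be small enough. Let $x_*$ be the periodic solution that continues $x=1$ to small $F$. Then $F_c$ is exactly the amplitude at which a complex pair of Floquet multipliers of $x_*$ crosses the unit circle. For $F<F_c$, the solution $x_*$ is exponentially stable. For every $F>F_c$, almost every solution is interwell. Moreover,*

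$$F_c^2=\frac{\omega_0^2\,|\Delta(i\Omega)|^2}{3\varepsilon B(\Omega)}\,\delta+O(\delta^2), \tag{15}$$

*where $\Delta$ is evaluated at $\tau_0$ and*

$$B(\Omega)=\operatorname{Re}\Big\{\bar D\Big[1+\frac{3\varepsilon}{\Delta(i\omega_0+i\Omega)}+\frac{3\varepsilon}{\Delta(i\omega_0-i\Omega)}\Big]\Big\}>0 .$$

*Proof. Step 1: the periodic response.* We work with $2\pi/\Omega$-periodic functions whose Fourier series converge absolutely. By nonresonance, $|\Delta(ik\Omega)|\ge c(1+|k|)$ for all integers $k$, and $|\Delta(\lambda_0+ik\Omega)|\ge c|k|$ for $k\ne0$.

The implicit function theorem gives $x_*$, analytic in $F$ on a disc independent of $\delta$. Put $p_*=1-3\varepsilon x_*^2$. The same theorem gives a Floquet solution $V=e^{\lambda t}P(t)$ of the linearization, with $\lambda$ near $\lambda_0$. Its Fourier coefficients solve

$$\Delta(\lambda+ik\Omega)P_k=\big((p_*-p_0)P\big)_k,\qquad P_0=1. \tag{16}$$

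The transposed system gives a solution $\psi=e^{-\lambda t}Q(t)$ of $-\dot\psi=p_*\psi-a\psi(t+\tau)$. Both $P$ and $Q$ equal $1+O(F)$ in $C^1$.

Since $0<\omega_0\tau_0<\pi$, the functions

$$W_*=\operatorname{Im}\big[V(t)\bar V(s)\big],\qquad Z=\operatorname{Im}\big[\psi(t)\bar\psi(s+\tau)\big]$$

meet the hypotheses of Lemma 3 with $\Lambda=2\operatorname{Re}\lambda$. The weight $\rho$ is periodic, and $\rho=\rho_0+O(F)$ for a constant $\rho_0\ge c$.

*Step 2: the Floquet exponent.* Let $A=F/|\Delta(i\Omega)|$ be the amplitude of the linear response. Averaging (2) gives $\langle x_*-1\rangle=-\tfrac34A^2+O(F^4)$. So $p_*-p_0$ has mean $3\varepsilon A^2+O(F^4)$, and its Fourier coefficients of index $\pm1$ have modulus $3\varepsilon A+O(F^3)$.

Changing the sign of $F$ is a time shift, so $\lambda$ is even in $F$. The equations $k=0,\pm1$ in (16) yield

$$\lambda=\lambda_0+\frac{3\varepsilon A^2}{\Delta'(\lambda_0)}\Big[1+\frac{3\varepsilon}{\Delta(\lambda_0+i\Omega)}+\frac{3\varepsilon}{\Delta(\lambda_0-i\Omega)}\Big]+O(F^4). \tag{17}$$

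To see that $B>0$, set $\delta=0$. Apply (10) with the constant reference $p_H=p_0$ of Sec. III, taking for $W$ the positive solution constructed in Step 1. This gives $\operatorname{Re}\lambda\ge c\langle p_*-p_0\rangle$. Letting $F\to0$ in (17) shows that $B>0$.

By (4) and (17), $\operatorname{Re}\lambda$ is strictly increasing in $F^2$ on an interval $0\le F\le F_2$ independent of $\delta$. It has a single zero there, and this zero satisfies (15).

The multipliers associated with $\lambda$ and $\bar\lambda$ are distinct, by nonresonance. All other multipliers stay inside the unit circle, by continuity from $F=0$. Below the zero, $x_*$ is thus exponentially stable and attracts an open set of histories.

*Step 3: instability of $x_*$ excludes all typical confined solutions.* Let $\chi$ be the periodic solution of

$$-\dot\chi-p_*\chi+a\chi(t+\tau)=\rho x_* .$$

It exists by nonresonance, and $\chi=\rho_0/(2\varepsilon)+O(F)>0$ because $\Delta(0)=2\varepsilon$.

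For any solution $x$ of (1), however large, the difference $\eta=x-x_*$ satisfies

$$\dot\eta-p_*\eta+a\eta_\tau=-\varepsilon\eta^2(x+2x_*).$$

Multiplying by $\chi$ and averaging gives $\langle\rho x_*\eta\rangle=-\varepsilon\langle\chi\eta^2(x+2x_*)\rangle$. Since $p-p_*=-3\varepsilon(2x_*\eta+\eta^2)$, inequality (11) becomes

$$6\varepsilon^2\Big\langle\chi\eta^2\Big(x+2x_*-\frac{\rho}{2\varepsilon\chi}\Big)\Big\rangle\le-2N\operatorname{Re}\lambda \tag{18}$$

for every typical history.

The expression in parentheses equals $x+1+O(F)$. If eventually $x\ge0$, the left side of (18) is nonnegative, after reducing $F_2$ if necessary. This is impossible when $\operatorname{Re}\lambda>0$. Using the solution $-x_*(t+\pi/\Omega)$ as reference excludes $x\le0$.

This settles $F\le F_2$. For small $\delta$ we have $F_*<F_2$, so Theorem 1 covers all larger amplitudes. ∎

### B. The resonance tongue

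**Theorem 4.** *Put $d=\delta+|\Omega-\omega_0|$. There are $c,C>0$ such that, for $\delta>0$ and $d$ small enough,*

$$c\,d\sqrt\delta\le F_c\le C\,d\sqrt\delta. \tag{19}$$

*For every $F\le c\,d\sqrt\delta$, an open set of histories gives confined solutions.*

*Proof. Lower bound.* Let $\xi_1=\operatorname{Im}\big(Fe^{i\Omega t}/\Delta(i\Omega)\big)$ be the linear response. By (4), its amplitude is $A\asymp F/d$. Let $r=\gamma\sqrt\delta$ with $\gamma$ small, and suppose that $A\le r$ and $\|\xi-\xi_1\|_0<r^2$.

Apply (5) and (6) to $\xi-\xi_1$, whose forcing term is $-\varepsilon\xi^2(3+\xi)$. As long as $|\xi-\xi_1|\le r$, we have $y=O(r^2)$ and

$$\dot z=\lambda_0z-3\varepsilon b(z+\bar z+\xi_1)^2+O(r^3).$$

The quadratic terms have frequencies near $0$ and $\pm2\omega_0$, so they are nonresonant. A substitution $w=z+O(r^2)$, quadratic in $z$, $\bar z$ and $Ae^{\pm i\Omega t}$, removes them and leaves $\dot w=\lambda_0w+O(r^3)$. By (4),

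$$|\xi-\xi_1|\le C(r^2+r^3/\delta)=C(r+\gamma^2)\,r<r/2 .$$

The bound $|\xi-\xi_1|\le r$ therefore persists forever.

*Upper bound.* Suppose that a typical solution is eventually nonnegative; the other sign is symmetric. By (13) and (14), $\langle\xi^2\rangle\le C\delta$ and $F\le C\sqrt\delta$. We may assume that $F\ge\delta^{3/2}$.

Let $L=\gamma/\delta$, where we choose first $\gamma$ and then $\delta$ small. The constants below do not depend on $\gamma$. There is a late interval $[t_0-\tau,t_0+2L]$ on which $\int\xi^2\le C\gamma$. Since $\dot\xi$ is bounded, $|\xi|\le C\gamma^{1/3}$ on this interval.

We first control $y$. Let $E$ solve $\dot E=-\kappa E+\xi^2$ with $E(t_0)=\|\xi\|_{t_0}$. Then $E\le C\gamma^{1/3}$, and (6) gives $|y|\le C(E+F)$. Hence

$$\xi^2\le8|z|^2+C(E^2+F^2),\qquad \Big|\frac{d}{dt}|z|^2\Big|\le C\delta|z|^2+C|z|(\xi^2+F).$$

For small $\gamma$ and $\delta$, the function $U=E-(20/\kappa)(|z|^2+F)$ therefore satisfies $\dot U\le-\kappa U/2$. Since $e^{-\kappa L/2}\le\delta^{3/2}\le F$, we obtain $y=O(|z|^2+F)$ on $I=[t_0+L,t_0+2L]$.

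Removing the quadratic terms of (5) by a substitution $w=z+O(|z|^2)$ gives, on $I$,

$$\dot w=\lambda_0w+bF\sin\Omega t+O\big(|w|^3+F|w|+F^2\big). \tag{20}$$

By the formula for $z$ in (5), $\int_I|w|^2\le C\gamma=C\delta L$. Each third of $I$ thus contains a point where $|w|\le C\sqrt\delta$.

Let $M=\max_I|w|$, so that $M\le C\gamma^{1/3}$. Integrating the derivative of $|w|$ from one of those points gives $M\le C(\sqrt\delta+FL+\gamma M)$. Hence $M\le C(\sqrt\delta+FL)$.

Now multiply (20) by $e^{-i\Omega t}$, and integrate between such points in the first and last thirds of $I$. The forcing contributes at least $cFL-CF$ in modulus. Since $|\lambda_0-i\Omega|\le Cd$, we get

$$FL\le C\big[\sqrt\delta+dL\sqrt\delta+F+\gamma M+FL(M+F)\big].$$

For small $\gamma$ and $\delta$, the last three terms contribute at most $FL/2+C\sqrt\delta$. Thus $F\le C(\delta^{3/2}/\gamma+d\sqrt\delta)$. With $\gamma$ now fixed and $d\ge\delta$, this proves (19). ∎

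For $\delta^{3/2}\ll F\ll\delta^{1/2}$, Theorem 4 gives an interval of resonant frequencies around $\omega_0$, with width of order $F/\sqrt\delta$. This accounts for the observation in [3] that the resonance occupies a range of frequencies. At the center of this interval, Theorem 2 shows that a forcing of order $\delta^{3/2}$ produces a response of order one. Table I collects the thresholds.

**Table I.** The forcing threshold for interwell motion.

| Parameters | Threshold |
|---|---|
| Any $\alpha\in(-1,0)$, any $\Omega$, $q\ge0$ | $F_c\le\lvert\Delta(i\Omega)\rvert\sqrt{2q}+4\varepsilon q$ |
| $\delta$ small, $2\omega_0/\Omega$ not an integer | $F_c$ equals the stability limit of $x_*$, with expansion (15) |
| $\delta$ small, $\Omega$ near $\omega_0$ | $F_c\asymp\sqrt\delta\,(\delta+\lvert\Omega-\omega_0\rvert)$ |

## V. CONCLUSIONS

We have proved that Bogdanov-Takens resonance occurs in the delayed action oscillator, and we have located its threshold. Theorems 2–4 hold for every $\alpha\in(-1,-1/2)$, so closeness to the Bogdanov-Takens point $(\alpha,\tau)=(-1,1)$ is unnecessary. At nonresonant frequencies and near the Hopf delay, the loss of stability of one small periodic solution decides the fate of almost all solutions.

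The restriction to almost every history cannot be removed, since $x_*$ survives just above $F_c$ as an unstable confined solution. The theorems therefore do not decide any one prescribed history, such as the constant history used in [3]. We have not proved that the response follows the large unforced cycle, or has its frequency, as the simulations there indicate. At the secondary resonances $\Omega=2\omega_0/k$ with $k\ne2$, we have only the upper bound (14).
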